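\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\cons}{\textnormal{cons}}
\newcommand{\Arch}{\operatorname{Arch}}
\newcommand{\Face}{\operatorname{Face}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Zar}{\operatorname{Zar}}
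\newcommand{\unit}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Cat}[1]{\mathsf{#1}}

\title{Prime ideals of filtered objects and sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Aoki's computations of the Balmer spectra of
filtered objects and of sheaves with coefficients in a tensor
triangulated category. In both cases we exhibit generators for every
prime ideal. For filtered objects, this comes down to two elementary
facts about convex subsets of the indexing group. The argument works
for every partially ordered abelian group, so it also removes the
lattice hypothesis from Aoki's theorem and answers the question
raised there.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

The Balmer spectrum $\Spc(\cat{T})$ of a tensor triangulated
category~$\cat{T}$ is the space of its prime ideals~\cite{Balmer05}.
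Aoki~\cite{Aoki} determined how this space changes when we pass to
filtered objects or to sheaves. This paper gives simpler proofs of
both results and extends the first. We keep the setting
of~\cite{Aoki}; in particular, we assume neither symmetry nor rigidity.

\begin{definition}
Let $\cat{C}$ be an $\E_2$-monoidal stable $\infty$-category. We call
it a \emph{big tt-$\infty$-category} if it is compactly generated,
$\otimes$ preserves colimits in each variable, and the subcategory
$\cat{C}^\omega$ of compact objects contains the unit and is closed
under~$\otimes$.
\end{definition}

\begin{definition}
Let $A$ be a partially ordered abelian group. A \emph{face} is a
submonoid $J\subset A_{\geq0}$ such that $0\leq a\leq b$ and $b\in J$
imply $a\in J$. (Faces are called ideals in~\cite{Aoki}.) We write
$\Face(A)$ for the set of faces, with the topology generated by the
sets $\{J\mid a\in J\}$ for $a\geq0$.
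\end{definition}

\begin{maintheorem}\label{thm-I}
For every big tt-$\infty$-category~$\cat{C}$ and every partially
ordered abelian group~$A$, there is a canonical homeomorphism
\[
  \Spc(\Fun(A,\cat{C})^\omega)\simeq\Face(A)\times\Spc(\cat{C}^\omega),
\]
where $\Fun(A,\cat{C})$ carries the Day convolution.
\end{maintheorem}

When $A_{\geq0}$ has finite joins, this is the main theorem
\cite[Theorem~5.17]{Aoki}. It is stated there as an isomorphism of
distributive lattices, and we recover that form in
Corollary~\ref{lattice-form}. The general case answers
\cite[Question~5.18]{Aoki}.

\begin{example}
If $A$ is nonzero, totally ordered, and Archimedean, the only faces
are $\{0\}$ and~$A_{\geq0}$, so $\Face(A)$ is the Sierpi\'nski space.
If $A$ is discrete, $\Face(A)$ is a point. These are the two parts of
\cite[Theorem~I]{Aoki}.
\end{example}

\begin{example}
Aoki proposed two test cases for the question: $\ZZ$ with positive
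cone generated by $2$ and~$3$, and $\ZZ\times\ZZ/2$ with positive cone
generated by $(1,0)$ and~$(1,1)$. In each, the two generators have a
common positive multiple, so a nonzero face contains both. We again
get the Sierpi\'nski space.
\end{example}

\begin{example}
Let $\cat{C}$ be the derived $\infty$-category of an ordinary
commutative ring~$R$. Then $\Fun(A,\cat{C})$ is the derived
$\infty$-category of graded modules over $R[A_{\geq0}]$. For these
coefficients, Theorem~\ref{thm-I} follows for all~$A$ from the
computation of Dell'Ambrogio and Stevenson for graded rings
\cite[Theorem~1.2]{DS}. The case $A=\ZZ$ is Gallauer's theorem on
filtered modules~\cite{Gallauer18}.
\end{example}

The same strategy proves the other computation,
\cite[Theorem~II]{Aoki}.

\begin{maintheorem}[Aoki]\label{thm-II}
For every big tt-$\infty$-category~$\cat{C}$ and every coherent
(that is, spectral) space~$X$, there is a canonical homeomorphism
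\[
  \Spc(\Shv_{\cat{C}}(X)^\omega)\simeq X_{\cons}\times\Spc(\cat{C}^\omega),
\]
where sheaves carry the pointwise tensor product and $X_{\cons}$ is
$X$ with its constructible topology.
\end{maintheorem}

The proofs in~\cite{Aoki} are the only ones we know in this
generality. For filtered objects, Aoki constructs an inverse to the
comparison map. This takes a reduction to connected groups, a
generation theorem for semisupports, and an explicit lattice-valued
support, which must be shown to be well defined and multiplicative.
We need none of these steps. Instead we show that each prime is
generated by the objects of~$\cat{C}^\omega$ and the cofibers~$K_a$ of
the translation maps that it contains. To do so, we convolve a compact
object with indicator functors of convex subsets of~$A$. For a
sufficiently thin subset the result splits as a direct sum, and
tensoring with the~$K_a$ cuts any convex subset into thin ones. Both
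facts are checked on diagrams of pointed sets. We allow the indicator
functors to be noncompact, and this is why no joins are needed. For
sheaves, a direct argument with stalks replaces the reduction to
finite posets and the appendix of~\cite{Aoki}.

Several ingredients come from earlier work. The objects~$K_a$, the use
of Kan extensions from finite subsets, and the idea that tensoring
with~$K_a$ forces a splitting are in~\cite{Aoki}. The face attached to
a prime is a variant of the comparison maps of Balmer~\cite{Balmer10}
and of Dell'Ambrogio and Stevenson~\cite{DS}. The functors that
produce primes generalize the associated graded and underlying object
functors used in~\cite{Gallauer18}. Our thin indicator functors play
the role of residue fields in Neeman's study of derived categories of
rings~\cite{NeemanChromatic}, and indicator modules are a standard
tool in persistence theory~\cite{Miller}. For the relation between
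idempotent objects and the constructible topology, see
also~\cite{Gallauer21}.

\subsection*{Outline}

Sections~\ref{s-fun} and~\ref{s-spc} collect standard material on
functor categories and on prime ideals. We prove Theorem~\ref{thm-II}
in Section~\ref{s-shv} and Theorem~\ref{thm-I} in
Section~\ref{s-day}; either section can be read without the other.
No result of~\cite{Aoki} is used in the proofs.

\section{Functors on ordered groups}\label{s-fun}

Throughout, $\cat{C}$ is a big tt-$\infty$-category and $A$ is a
partially ordered abelian group. We write $\Cat{S}$, $\Cat{Sp}$, and
$\Cat{Fin}_*$ for spaces, spectra, and finite pointed sets. For a set
of objects~$\cat{G}$, we write $\Loc(\cat{G})$ for the smallest stable
subcategory that contains~$\cat{G}$ and is closed under colimits, hence
also under retracts. We use the following form of
\cite[Lemma~2.2]{Neeman92}.

\begin{lemma}[Neeman]\label{neeman}
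Let $\cat{G}$ be a set of compact objects in a compactly generated
stable $\infty$-category. A compact object that lies in
$\Loc(\cat{G})$ lies in the thick subcategory generated by~$\cat{G}$.
\end{lemma}

\subsection{The Day convolution}\label{ss-day}

The Yoneda embedding $A^{\op}\to\Fun(A,\Cat{S})$ is the universal
symmetric monoidal functor from~$A^{\op}$ to a presentably symmetric
monoidal $\infty$-category \cite[Section~4.8.1]{HA}. The Day
convolution is the resulting $\E_2$-monoidal structure on
$\Fun(A,\cat{C})\simeq\Fun(A,\Cat{S})\otimes\cat{C}$.

We denote an object $C\in\cat{C}$ and its image under the monoidal
functor $\cat{C}\to\Fun(A,\cat{C})$ by the same letter. We write
$\unit\{a\}$ for the image of $a\in A^{\op}$, which is invertible, and
put $F\{a\}=F\otimes\unit\{a\}$. Thus $C\{a\}$ is the left Kan
extension of~$C$ along $\{a\}\subset A$: it is $C$ on~$A_{\geq a}$ and
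zero elsewhere. There are the usual equivalences, natural in all
variables,
\begin{equation}\label{eq-day}
  \Map(C\{a\},F)\simeq\Map(C,F(a)),\qquad
  (C\otimes F\{a\})(x)\simeq C\otimes F(x-a).
\end{equation}
By the first, the objects $C\{a\}$ with $C\in\cat{C}^\omega$ are compact
generators. They include the unit and are closed under~$\otimes$, so
$\Fun(A,\cat{C})$ is a big tt-$\infty$-category.

\subsection{Compact objects}

\begin{lemma}\label{cells}
Every compact object of $\Fun(A,\cat{C})$ has the form
$\varinjlim_{i\in I}C_i\{a_i\}$ for a finite poset~$I$ and a functor
$I\to\cat{C}^\omega\times A^{\op}$, $i\mapsto(C_i,a_i)$.
\end{lemma}

\begin{proof}
For a finite subset $B\subset A$, the functors that take compact
values and are left Kan extended from~$B$ form a thick subcategory.
These subcategories increase with~$B$, and their union contains the
generators. So any compact object~$F$ lies in one of them. Let $I$ be
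the set of pairs $b\leq b'$ in this~$B$, with $(b,b')\leq(c,c')$ when
$b\leq c\leq c'\leq b'$. The space of natural transformations is an
end \cite[Proposition~5.1]{GHN}; that is, naturally in~$G$,
\[
  \Map(F,G)\simeq\Map(F|_B,G|_B)
  \simeq\varprojlim_{(b,b')\in I^{\op}}\Map(F(b),G(b')).
\]
By~\eqref{eq-day}, this says that
$F\simeq\varinjlim_{(b,b')\in I}F(b)\{b'\}$.
\end{proof}

\subsection{Indicator functors}

\begin{definition}
A subset $S$ of a poset~$P$ is \emph{convex} if $x\leq y\leq z$ and
$x,z\in S$ imply $y\in S$. Its \emph{indicator functor}
$[S]\colon P\to\Cat{Fin}_*$ is the constant functor~$S^0$ on~$S$ and
takes the value~$*$ elsewhere.
\end{definition}

We also write $[S]$ for the composite with the monoidal functor
$\Cat{Fin}_*\to\Cat{Sp}\to\cat{C}$, which sends $S^0$ to~$\unit$. If
$R\subset S$ is upward closed in~$S$, then $R$ and $S\setminus R$ are
convex, and $[R]$ is a subfunctor of~$[S]$ with quotient
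$[S\setminus R]$. This gives a cofiber sequence
\begin{equation}\label{eq-ind}
  [R]\longrightarrow[S]\longrightarrow[S\setminus R]
\end{equation}
in $\Fun(P,\cat{C})$. If $R$ is also downward closed in~$S$, then
$[S]$ is the wedge of $[R]$ and $[S\setminus R]$, so the sequence
splits. For $P=A$, we have $\unit\simeq[A_{\geq0}]$ and
$[S]\{a\}\simeq[S+a]$.

\section{Prime ideals and their generators}\label{s-spc}

In this section, $\cat{D}$ is a big tt-$\infty$-category and
$\cat{T}=\cat{D}^\omega$.

\subsection{The Balmer spectrum}

An \emph{ideal} of~$\cat{T}$ is a thick subcategory closed under
tensoring with objects of~$\cat{T}$. The side does not matter, since
$F\otimes G\simeq G\otimes F$. A proper ideal~$\cat{P}$ is \emph{prime}
if $F\otimes G\in\cat{P}$ implies $F\in\cat{P}$ or $G\in\cat{P}$. The
primes form the space $\Spc(\cat{T})$, with basic open sets
$U(F)=\{\cat{P}\mid F\in\cat{P}\}$. The preimage of a prime under an
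exact monoidal functor is prime. In both of our applications there is
such a functor $\cat{C}^\omega\to\cat{T}$, and we write $\pp(\cat{P})$
for the preimage of~$\cat{P}$.

Let $\cat{I}$ be an ideal. Since $\cat{D}=\Loc(\cat{T})$, the
subcategory $\Loc(\cat{I})$ is closed under tensoring with all objects
of~$\cat{D}$. Lemma~\ref{neeman} gives
\begin{equation}\label{eq-loc}
  \Loc(\cat{I})\cap\cat{T}=\cat{I}.
\end{equation}

\begin{lemma}\label{recognition}
Let $\pi\colon\Spc(\cat{T})\to Y$ be a surjective function to a
topological space, and let $\cat{G}$ be a set of objects of~$\cat{T}$.
Then $\pi$ is a homeomorphism if the following conditions hold:
\begin{enumerate}
\item[(a)] The sets $U(G)$ for $G\in\cat{G}$ are exactly the preimages
  of the members of a subbasis of~$Y$.
\item[(b)] Every prime $\cat{P}$ is generated as an ideal by
  $\cat{P}\cap\cat{G}$.
\end{enumerate}
\end{lemma}

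\begin{proof}
By~(a), $\pi$ is continuous and $\pi(\cat{P})$ determines
$\cat{P}\cap\cat{G}$. So $\pi$ is bijective by~(b). Any $F\in\cat{P}$
lies in the ideal generated by finitely many
$G_1,\dots,G_n\in\cat{P}\cap\cat{G}$, and then
$\cat{P}\in\bigcap_kU(G_k)\subset U(F)$. Hence the sets $U(G)$ form a
subbasis, and $\pi$ is open.
\end{proof}

\subsection{The Zariski lattice}\label{ss-zar}

This subsection serves only to translate our result into the language
of~\cite{Aoki}; compare~\cite{KockPitsch}. An ideal is \emph{radical}
if it contains~$F$ whenever it contains a tensor power of~$F$. Let
$\sqrt F$ be the radical ideal generated by~$F$, and let
$\Zar(\cat{T})$ be the poset of ideals of this form.

Clearly $\sqrt F\vee\sqrt G=\sqrt{F\oplus G}$. We also have
$\sqrt F\cap\sqrt G=\sqrt{F\otimes G}$. Indeed, the condition
$F'\otimes G'\in\sqrt{F\otimes G}$ defines a radical ideal in each
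variable, so it holds for all $F'\in\sqrt F$ and $G'\in\sqrt G$; now
take $F'=G'$. Thus $\Zar(\cat{T})$ is a bounded distributive lattice,
and $\cat{P}\mapsto\{\sqrt F\mid F\in\cat{P}\}$ identifies
$\Spc(\cat{T})$ with its space of prime ideals. Here the prime ideals
of a lattice are topologized by the basic open sets $\{P\mid l\in P\}$.
By Stone duality \cite[Section~II.3]{Johnstone}, a morphism of bounded
distributive lattices is an isomorphism if and only if it induces a
homeomorphism of these spaces.

\section{Prime ideals of sheaves}\label{s-shv}

Let $X$ be a coherent space. The letters $V$ and~$W$ denote
quasicompact open subsets of~$X$.

\subsection{Stalks}

The pointwise tensor product on
$\Shv_{\cat{C}}(X)\simeq\Shv(X)\otimes\cat{C}$ comes from the cartesian
product on $\Shv(X)$. We denote an object $C\in\cat{C}$ and the
associated constant sheaf by the same letter. Let $\unit_V$ be the
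image of the sheaf represented by~$V$, and let $\unit_{X\setminus V}$
be the cofiber of $\unit_V\to\unit_X=\unit$. Then
$\unit_\emptyset\simeq0$,
\[
  \Map(C\otimes\unit_V,F)\simeq\Map(C,F(V)),\qquad
  \unit_V\otimes\unit_W\simeq\unit_{V\cap W},
\]
and there is a cofiber sequence
$\unit_{V\cap W}\to\unit_V\oplus\unit_W\to\unit_{V\cup W}$.

By \cite[Theorem~7.3.5.2]{HTT}, a sheaf is the same as a presheaf on
the quasicompact open sets that vanishes on~$\emptyset$ and satisfies
the Mayer--Vietoris condition. So the functors $F\mapsto F(V)$ preserve
colimits and are jointly conservative. It follows that the objects
$C\otimes\unit_V$ with $C\in\cat{C}^\omega$ are compact generators and
that $\Shv_{\cat{C}}(X)$ is a big tt-$\infty$-category. The stalk
functor $F\mapsto F_x=\varinjlim_{V\ni x}F(V)$ is monoidal and
preserves colimits. It sends $C\otimes\unit_V$ to~$C$ if $x\in V$ and
to~$0$ otherwise, so it preserves compact objects.

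\begin{lemma}\label{stalk}
Let $x\in X$. Let $\cat{N}$ consist of the objects $C\otimes\unit_V$
with $x\notin V$ and $C\otimes\unit_{X\setminus V}$ with $x\in V$,
where $C\in\cat{C}^\omega$. Every sheaf~$G$ with $G_x\simeq0$ lies in
$\Loc(\cat{N})$.
\end{lemma}

\begin{proof}
The inclusion of $\Loc(\cat{N})$ has a right adjoint, which gives a
cofiber sequence $G'\to G\to G''$ with $G'\in\Loc(\cat{N})$ and $G''$
right orthogonal to $\Loc(\cat{N})$. Objects of~$\cat{N}$ have zero
stalk at~$x$, so $G''_x\simeq0$. Orthogonality says that
$G''(V)\simeq0$ for $x\notin V$ and that $G''(X)\to G''(V)$ is an
equivalence for $x\in V$. In the second case
$G''(V)\simeq G''_x\simeq0$ as well. Hence $G''\simeq0$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm-II}]
Let $\cat{P}$ be a prime. By the relations among the~$\unit_V$, the set
$\{V\mid\unit_V\notin\cat{P}\}$ is a prime filter. Since $X$ is
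coherent, it equals $\{V\mid x\in V\}$ for a unique point~$x$. Put
$\pi(\cat{P})=(x,\pp(\cat{P}))$. The function~$\pi$ is surjective,
because it sends the prime $\{F\mid F_x\in\pp\}$ to $(x,\pp)$.

We apply Lemma~\ref{recognition}, with $\cat{G}$ consisting of the
objects of~$\cat{C}^\omega$ and all $\unit_V$ and
$\unit_{X\setminus V}$. The tensor product of $\unit_V$ and
$\unit_{X\setminus V}$ is zero, and $\unit$ is an extension of the
two, so a prime contains exactly one of them. Thus $U(\unit_V)$ and
$U(\unit_{X\setminus V})$ are cut out by the conditions $x\notin V$ and
$x\in V$, respectively. This proves~(a).

For~(b), let $\cat{I}\subset\cat{P}$ be the ideal generated by
$\cat{P}\cap\cat{G}$, and let $F\in\cat{P}$. The stalk $C=F_x$ is
compact, so its identity lifts to a map $C\to F(V)$ for some $V\ni x$.
The corresponding map $C\otimes\unit_V\to F$ is an equivalence on
stalks at~$x$. Its cofiber is compact, so it lies in~$\cat{I}$ by
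Lemma~\ref{stalk} and~\eqref{eq-loc}. Hence
$C\otimes\unit_V\in\cat{P}$. As $\unit_V\notin\cat{P}$, we get
$C\in\cat{P}$. Therefore $C\in\cat{I}$, and so $F\in\cat{I}$.
\end{proof}

\section{Prime ideals for the Day convolution}\label{s-day}

In this section, $\cat{T}=\Fun(A,\cat{C})^\omega$. For $a\geq0$, let
$K_a\in\cat{T}$ be the cofiber of $\unit\{a\}\to\unit$. It is denoted
by $\unit\{0/a\}$ in~\cite{Aoki}.

\subsection{Faces}

\begin{lemma}\label{face}
For every ideal $\cat{I}\subset\cat{T}$, the set
$J(\cat{I})=\{a\geq0\mid K_a\in\cat{I}\}$ is a face.
\end{lemma}

\begin{proof}
For any $x\in A$ and $a\geq0$, the map $\unit\{x+a\}\to\unit\{x\}$ is
invertible in the Verdier quotient $\cat{T}/\cat{I}$ if and only if
$a\in J(\cat{I})$. So $J(\cat{I})$ is a submonoid. If $a,b\geq0$ and
$a+b\in J(\cat{I})$, then both composites of two consecutive maps in
\[
  \unit\{2a+b\}\to\unit\{a+b\}\to\unit\{a\}\to\unit
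\]
are invertible in $\cat{T}/\cat{I}$. Hence all three maps are, and
$a\in J(\cat{I})$.
\end{proof}

\begin{lemma}\label{onto}
For every face~$J$ and every prime $\pp\subset\cat{C}^\omega$, there is
a prime $\cat{P}\subset\cat{T}$ with $J(\cat{P})=J$ and
$\pp(\cat{P})=\pp$.
\end{lemma}

\begin{proof}
Send each object of~$A^{\op}$ to~$S^0$. Send the arrow $x+a\to x$ to
the identity if $a\in J$ and to the zero map otherwise. For
$a,b\geq0$, we have $a+b\in J$ if and only if $a,b\in J$, so this is a
symmetric monoidal functor of ordinary categories
$A^{\op}\to(\Cat{Fin}_*,\wedge)$. By the universal property in
Subsection~\ref{ss-day}, it induces a colimit-preserving symmetric
monoidal functor $\Fun(A,\Cat{S})\to\Cat{Sp}$. Tensoring with~$\cat{C}$
gives a monoidal functor $\varphi_J\colon\Fun(A,\cat{C})\to\cat{C}$.
It sends $C\{a\}$ to~$C$, so it preserves compact objects. It sends
$K_a$ to~$0$ if $a\in J$ and to $\unit\oplus\Sigma\unit$ otherwise.
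Take $\cat{P}=\{F\in\cat{T}\mid\varphi_J(F)\in\pp\}$.
\end{proof}

\subsection{Convolution with indicator functors}

Fix a face~$J$.

\begin{definition}
A \emph{$J$-block} is a convex subset $S\subset A$ such that $S+j=S$
for all $j\in J$. For $D\subset A_{\geq0}$, we call $S$
\emph{$D$-thin} if $S\cap(S+d)=\emptyset$ for all $d\in D$.
\end{definition}

The main theorem rests on the next two statements, which we prove in
Subsection~\ref{ss-postponed}.

\begin{proposition}\label{split}
Let $F\in\cat{T}$. There are objects $E_1,\dots,E_n\in\cat{C}^\omega$,
elements $b_1,\dots,b_n\in A$, and a finite set
$D\subset A_{\geq0}\setminus J$ with the following property. For every
$J$-block~$S$, the object $F\otimes[S]$ has a finite filtration with
successive cofibers $E_k\otimes[S]\{b_k\}$, and if $S$ is $D$-thin,
then it is their direct sum.
\end{proposition}

\begin{proposition}\label{cut}
Let $S$ be a $J$-block and $D\subset A_{\geq0}$ a finite set. Then
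$[S]\otimes\bigotimes_{d\in D}K_d$ lies in the thick subcategory of
$\Fun(A,\cat{C})$ generated by the indicator functors of $D$-thin
$J$-blocks.
\end{proposition}

\begin{example}
Let $A=\ZZ$. For $J=\{0\}$, taking $S=\{0\}$ in
Proposition~\ref{split} shows that $E_k$ is the graded piece of~$F$ in
degree~$b_k$. For $J=\ZZ_{\geq0}$, the only nonempty block is~$\ZZ$,
and we may take $n=1$ and $E_1=\varinjlim F$.
\end{example}

\subsection{Main theorem}

Here is the precise form of Theorem~\ref{thm-I}.

\begin{theorem}\label{main}
Every prime $\cat{P}\subset\cat{T}$ is generated as an ideal by the
objects of~$\pp(\cat{P})$ and the $K_j$ with $j\in J(\cat{P})$. The map
\[
  \pi\colon\Spc(\cat{T})\to\Face(A)\times\Spc(\cat{C}^\omega),\qquad
  \cat{P}\mapsto(J(\cat{P}),\pp(\cat{P})),
\]
is a homeomorphism.
\end{theorem}

\begin{proof}
The map $\pi$ is well defined by Lemma~\ref{face} and surjective by
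Lemma~\ref{onto}. The objects of~$\cat{C}^\omega$ together with
the~$K_a$ satisfy condition~(a) of Lemma~\ref{recognition} by
definition. So it suffices to prove the first assertion.

Put $J=J(\cat{P})$, and let $\cat{I}\subset\cat{P}$ be the ideal with
the stated generators. The set $N=\bigcup_{j\in J}A_{\geq-j}$ is upward
closed and invariant under translation by~$\pm j$ for $j\in J$, so it
is a $J$-block. The union is directed, so
$[N]\simeq\varinjlim_{j\in J}\unit\{-j\}$. The cofiber of $\unit\to[N]$
is therefore $\varinjlim_{j\in J}K_j\{-j\}$, which lies in
$\Loc(\cat{I})$. By~\eqref{eq-loc}, for $G\in\cat{T}$ and for
$\cat{Q}$ equal to $\cat{I}$ or~$\cat{P}$, we have
\begin{equation}\label{eq-test}
  G\in\cat{Q}\iff G\otimes[N]\in\Loc(\cat{Q}).
\end{equation}

Let $F\in\cat{P}$, and choose $E_k$, $b_k$, and~$D$ as in
Proposition~\ref{split}. If $S$ is a $D$-thin $J$-block, then
$E_k\otimes[S]$ is a direct summand of $F\otimes[S]\{-b_k\}$, so it
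lies in $\Loc(\cat{P})$. By Proposition~\ref{cut}, so does
$E_k\otimes[N]\otimes\bigotimes_{d\in D}K_d$. Now \eqref{eq-test} gives
$E_k\otimes\bigotimes_{d\in D}K_d\in\cat{P}$. Since $D$ is disjoint
from~$J$, no factor $K_d$ lies in the prime~$\cat{P}$. Hence
$E_k\in\cat{P}$, and so $E_k\in\cat{I}$, for every~$k$.

The filtration of Proposition~\ref{split} for $S=N$ now shows that
$F\otimes[N]\in\Loc(\cat{I})$. By~\eqref{eq-test}, we conclude that
$F\in\cat{I}$.
\end{proof}

We next restate the theorem in terms of lattices. Let
$\langle a\rangle$ be the face generated by $a\geq0$. These faces form
Aoki's Archimedes semilattice $\Arch(A)$, with least element
$\langle0\rangle$ and joins
$\langle a\rangle\vee\langle b\rangle=\langle a+b\rangle$. Let $\Free$
be the left adjoint of the forgetful functor from bounded distributive
lattices to semilattices, and let $\otimes$ denote the coproduct of
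bounded distributive lattices.

\begin{corollary}\label{lattice-form}
For every partially ordered abelian group~$A$, the assignments
$\sqrt C\mapsto\sqrt C$ and $\langle a\rangle\mapsto\sqrt{K_a}$ define
an isomorphism
\[
  f\colon\Zar(\cat{C}^\omega)\otimes\Free(\Arch(A))
  \longrightarrow\Zar(\Fun(A,\cat{C})^\omega).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{face}, a radical ideal~$\cat{I}$ contains $\sqrt{K_a}$ if
and only if $\langle a\rangle\subset J(\cat{I})$. So the second
assignment is well defined and preserves finite joins, and $f$ exists.
A prime ideal of the source is the kernel of a morphism to $\{0<1\}$.
It therefore amounts to a prime of~$\cat{C}^\omega$ together with a
semilattice map $s\colon\Arch(A)\to\{0<1\}$, and such maps correspond
to faces via $s\mapsto\{a\mid s(\langle a\rangle)=0\}$. The basic open
sets attached to generators of a lattice form a subbasis, so the space
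of these prime ideals is $\Face(A)\times\Spc(\cat{C}^\omega)$. The map
induced by~$f$ is~$\pi$. Hence $f$ is an isomorphism by
Theorem~\ref{main} and Subsection~\ref{ss-zar}.
\end{proof}

\subsection{Postponed proofs}\label{ss-postponed}

\begin{proof}[Proof of Proposition~\ref{split}]
Write $F\simeq\varinjlim_{i\in I}C_i\{a_i\}$ as in Lemma~\ref{cells},
and put
\[
  D=\{a_i-a_{i'}\mid i\leq i'\}\setminus J.
\]
Let $H=J-J$ be the subgroup generated by~$J$. If $x,y\geq0$ and
$x+y\in H$, then $x+y\leq j$ for some $j\in J$, so $x,y\in J$. Hence the
image of~$A_{\geq0}$ defines a partial order on $A/H$. List the
distinct cosets of the~$a_i$ as $b_1+H,\dots,b_n+H$, in an order
extending this partial order, and put $I_k=\{i\mid a_i\in b_k+H\}$.
Since $i\mapsto a_i$ reverses order, each $I_1\cup\dots\cup I_k$ is
upward closed in~$I$. In particular, $I_k$ is convex. Define
\[
  E_k=\varinjlim_{i\in I}C_i\otimes[I_k](i).
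\]
This is a finite colimit of compact objects, so it is compact.

Consider the exact functor
\[
  \Phi\colon\Fun(I\times A,\cat{C})\to\Fun(A,\cat{C}),\qquad
  \Phi(G)(x)=\varinjlim_{i\in I}C_i\otimes G(i,x).
\]
Given a $J$-block~$S$, let $T\subset I\times A$ be its preimage under
the order-preserving map $(i,x)\mapsto x-a_i$. Then $T$ is convex, and
$F\otimes[S]\simeq\Phi([T])$ by~\eqref{eq-day}. As $S+H=S$, we have
\[
  T=T_1\sqcup\dots\sqcup T_n,\qquad T_k=I_k\times(S+b_k).
\]
Each $T_1\cup\dots\cup T_k$ is upward closed in~$T$. So
\eqref{eq-ind} gives a filtration of~$[T]$ with successive
cofibers~$[T_k]$. The functor $[T_k]$ is the external smash product of
$[I_k]$ and $[S+b_k]$, whence
$\Phi([T_k])\simeq E_k\otimes[S]\{b_k\}$. This is the required
filtration.

Now assume that $S$ is $D$-thin, and let $(i,x)\leq(i',x')$ be elements
of~$T$. By convexity $(i',x)\in T$, so $x-a_{i'}$ lies in both $S$ and
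$S+(a_i-a_{i'})$. Hence $a_i-a_{i'}\notin D$, which means that
$a_i-a_{i'}\in J$. Thus comparable elements of~$T$ lie in the
same~$T_k$. Each $T_k$ is then upward and downward closed in~$T$, so
$[T]\simeq\bigoplus_k[T_k]$. Applying~$\Phi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cut}]
Let $d\geq0$ and $R=S\cap(S+d)$. The object $[S]\otimes K_d$ is the
cofiber of the map $[S+d]\to[S]$ which, on pointed sets, is the
identity over~$R$ and zero elsewhere.

Let $y\in R$. If $y\leq z$ and $z\in S$, then $y-d\leq z-d\leq z$
gives $z-d\in S$. If $z\leq y$ and $z\in S+d$, then $z-d\leq z\leq y$
gives $z\in S$. So $R$ is upward closed in~$S$ and downward closed
in $S+d$. Our map therefore factors as $[S+d]\to[R]\to[S]$, and
\eqref{eq-ind} yields a cofiber sequence
\[
  \Sigma[(S+d)\setminus S]\longrightarrow[S]\otimes K_d
  \longrightarrow[S\setminus(S+d)].
\]
Both differences are $J$-blocks. Both are $\{d\}$-thin: the first is
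disjoint from~$S$, which contains its translate by~$-d$, and the second
is disjoint from $S+d$, which contains its translate by~$d$. Each is
also a subset of a translate of~$S$, so it is $D'$-thin whenever $S$
is. The proposition follows by induction on the size of~$D$.
\end{proof}

\end{document}
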